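\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\pp}{\mathsf p}
\newcommand{\js}{\langle s\rangle}

\begin{document}
\title{Well-posedness of the free surface equations of a viscoelastic fluid with or without solvent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a layer of Johnson--Segalman fluid between a rigid bottom and a free surface with surface tension, in any dimension $d\ge2$. We prove local well-posedness for large smooth data on the whole range $0\le\varepsilon\le1$ of the polymer viscosity ratio. At $\varepsilon=1$ there is no solvent, and the only additional hypothesis is the classical hyperbolicity condition, which cannot be removed. The solution is continuous in $\varepsilon$ up to $\varepsilon=1$ in every Sobolev norm. In a periodic layer, small solutions are global and decay exponentially, with a threshold and a rate independent of $\varepsilon\in[0,1]$. The proof combines a symmetric form of the linearized Lagrangian equations, a resolvent estimate and the Nash--Moser theorem.
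\end{abstract}

\section{Introduction}

The subject of this article is an incompressible viscoelastic fluid lying on a rigid bottom, under a free surface on which gravity and surface tension act. The extra stress obeys a Johnson--Segalman law. A parameter $\varepsilon\in[0,1]$ gives the share of the polymer in the total viscosity. The fluid is of Oldroyd type for $0<\varepsilon<1$ and of Maxwell type for $\varepsilon=1$.

For a Newtonian fluid, local existence goes back to Beale \cite{B81} without surface tension and to Allain \cite{Al} with it. Beale \cite{B84} constructed global small solutions. Nishida, Teramoto and Yoshihara \cite{NTY} proved exponential decay in a periodic layer.

Le Meur \cite{LM} proved local well-posedness for Johnson--Segalman fluids when $d=2$ and $\varepsilon<1$. He remarked that the continuity with respect to the parameters was unlikely to extend to $\varepsilon=1$, where the parabolic regularization is lost. Nesensohn \cite{Ne} gave a local $L^p$ theory without surface tension, and Di Iorio, Marcati and Spirito \cite{DMS} constructed splash singularities. Xu, Zhang and Zhang \cite{XZZ} obtained global small solutions in three dimensions at infinite Weissenberg number. All these works need a solvent viscosity.

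Without viscosity, the closest result is that of Gu and Lei \cite{GL}. They proved local well-posedness and the vanishing viscosity limit for a two-dimensional neo-Hookean material with the balance of forces on its boundary. There the stress is a function of the deformation gradient, and there is neither relaxation nor a rigid wall. Gu and Mei \cite{GM} treated a compressible analogue. The three-dimensional result of Xu \cite{Xu} concerns a different boundary condition, under which the deformation tensor is degenerate on the surface. We know of no existence theorem for the present problem at $\varepsilon=1$, nor of a global one with $\varepsilon>0$ and a finite Weissenberg number.

We prove both. Theorem \ref{thloc} gives local well-posedness for all $\varepsilon\in[0,1]$, all slip parameters and all dimensions, with continuity up to $\varepsilon=1$. Theorem \ref{thglob} gives global existence and exponential decay near rest in a periodic layer, uniformly in $\varepsilon\in[0,1]$. There are two limitations. Our data are smooth, whereas \cite{LM} and \cite{GL} work at finite regularity in their respective settings. Also, global existence is not proved in the horizontally infinite layer.

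Section 2 contains the equations, the statements and a sketch of the proof. The linearized operator is inverted in Section 3 and studied for large times in Section 4. Section 5 solves the nonlinear problem. The appendix shows that the hyperbolicity condition is needed.

\section{The equations and the sketch of the proof}

\subsection{Eulerian equations}

Let $d\ge2$, and let $\Sigma$ be $\mathbb R^{d-1}$ or $\mathbb T^{d-1}=(\mathbb R/2\pi\mathbb Z)^{d-1}$. Other periods change only the constants. We write $x=(x',x_d)\in\Sigma\times\mathbb R$. The bottom is $x_d=b(x')$, where $b$ and all its derivatives are bounded and $\sup b<0$. At rest the fluid fills $\Omega_*=\{b<x_d<0\}$. The free surface $\Gamma(t)$ moves with the fluid. Its outward normal is $n$, and $\kappa=\dv_\Gamma n$.

We put $(\nabla v)_{ij}=\partial_jv_i$ and $D[v]=\frac12(\nabla v+\nabla v^T)$. The dimensionless equations of \cite{LM} are
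\begin{equation}\label{euler}
\left\{\begin{array}{ll}
\Rey\,(v_t+v\cdot\nabla v)=\dv\mathsf T,\qquad \dv v=0&\text{in the fluid},\\
\tau_t+v\cdot\nabla\tau+R(\tau)/\We=\mathcal C(\tau)\nabla v&\text{in the fluid},\\
\mathsf Tn+(\alpha\kappa+g_0x_d)n=0&\text{on }\Gamma(t),\\
v=0&\text{on the bottom}.
\end{array}\right.
\end{equation}
Here $\mathsf T=-pI+2\nu D[v]+\tau$, $\nu=1-\varepsilon$, $G=\varepsilon/\We$, and
\[
\mathcal C(\tau)L=\tfrac{a+1}2(L\tau+\tau L^T)+\tfrac{a-1}2(L^T\tau+\tau L)+G(L+L^T).
\]
The parameters are $\pp=(\varepsilon,\Rey,\We,a,\alpha,g_0)$, with $\varepsilon\in[0,1]$, $\Rey,\We,\alpha>0$ and $a,g_0\in\mathbb R$. The function $R$ is a smooth map of the symmetric matrices into themselves, with $R(0)=0$ and $R'(0)=\mathrm{Id}$. The Johnson--Segalman law is $R(\tau)=\tau$. The Giesekus and Phan-Thien--Tanner laws are also of this form.

For a symmetric matrix $\tau$ we set
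\[
\mathfrak h(\tau)=\min\Big\{G+\tfrac{1+a}2\,\xi\cdot\tau\xi-\tfrac{1-a}2\,e\cdot\tau e\ :\ |\xi|=|e|=1,\ \xi\cdot e=0\Big\}.
\]
The inequality $\mathfrak h>0$ is the hyperbolicity condition of Rutkevich \cite{Ru} and Joseph and Saut \cite{JS}. For the upper convected Maxwell fluid ($a=\varepsilon=1$), it says that the conformation tensor $I+\We\,\tau$ is positive definite.

\subsection{Lagrangian equations}

Particles are labelled by $X\in\Omega=\Sigma\times(-1,0)$, with $S_F=\{X_d=0\}$ and $S_B=\{X_d=-1\}$. The unknown $U=(\eta,q,\sigma)$ consists of the position, the pressure and the extra stress of a particle. The rest state is $U_*=(\eta_*,0,0)$, where $\eta_*(X)=(X',-X_db(X'))$. We set
\[
F=\nabla_X\eta,\quad J=\det F,\quad\cof F=JF^{-T},\quad u=\eta_t,\quad K=\nabla u.
\]
From now on $\partial_t$ is taken at fixed $X$. The symbols $\nabla$, $\dv$ and $D$ without subscript still denote Eulerian derivatives, so that $\nabla w=(\nabla_Xw)F^{-1}$. We write $dx=J\,dX$, and $n\,dS=(\cof F)e_d\,dX'$ on $S_F$. The function $\Pi=\alpha\kappa+g_0\eta_d$ on $S_F$ is extended to $\Omega$ independently of $X_d$.

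With $\mathsf T=-qI+2\nu D[u]+\sigma$, system \eqref{euler} becomes $\eta=\eta_*$ on $S_B$ and $P(U)=0$, where
\begin{equation}\label{P}
\begin{array}{ll}
P_1=\Rey\,J\eta_{tt}-\dv_X(\mathsf T\cof F),\quad&P_2=J_t,\\[1mm]
P_3=\sigma_t+R(\sigma)/\We-\mathcal C(\sigma)K,&P_4=(\mathsf T+\Pi I)(\cof F)e_d\big|_{S_F}.
\end{array}
\end{equation}
The data are $U_0=(\eta_0,u_0,\sigma_0)=(\eta,u,\sigma)|_{t=0}$. An initial surface $x_d=\zeta(x')$ with $\inf(\zeta-b)>0$ corresponds to $\eta_0=\eta_*+(1+X_d)\zeta e_d$. In that case $\eta(t)$ remains a diffeomorphism for a positive time, during which a solution of $P(U)=0$ gives a solution of \eqref{euler}.

\subsection{Spaces, main results and sketch of the proof}

\subsubsection{The functional spaces}

We write $|\cdot|_k$ for the $H^k$ norm in space, and $H^\infty=\bigcap_kH^k$. For $0<T\le\infty$ we set
\[
\|f\|_{k,\gamma}=\|e^{-\gamma t}f\|_{H^k((0,T)\times\Omega)},
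\]
and likewise on $S_F$. The space on which all these norms are finite is $H^\infty_\gamma$. A function is \emph{flat} if all its time derivatives, including the one of order zero, vanish at $t=0$.

For $T<\infty$, let $X_T$ be the space of triples $V=(w,\dot q,\dot\sigma)\in H_0^\infty$, with weight $\gamma=0$, such that $\dot\sigma$ is symmetric and $w=0$ on $S_B$. Let $Y_T^*$ be the space of flat right-hand sides $f=(f_1,\dots,f_4)$ for \eqref{P} with the same regularity.

For $T=\infty$ we take $\Sigma=\mathbb T^{d-1}$ and use the number $\delta>0$ of Lemma \ref{lres}. The space $X_\infty$ consists of the triples $V=(w_\infty,0,0)+\tilde V$ with $w=0$ on $S_B$, where
\[
\tilde V\in H^\infty_{-\delta},\qquad w_\infty\in H^\infty(\Omega),\qquad w_\infty\cdot e_d=0\ \text{ on }S_F.
\]
Its norms are $|w_\infty|_k+\|\tilde V\|_{k,-\delta}$. The space $Y_\infty^*$ consists of the flat $f\in H^\infty_{-\delta}$ with $\int_0^\infty\!\int_\Omega f_2\,dX\,dt=0$.

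In both cases $X_T^*$ is the subspace of flat elements of $X_T$, and $\|\cdot\|_k$ denotes the norms of $X_T$ and $Y_T^*$. A \emph{state} is an element $U\in U_*+X_T$ with $\inf J>0$. A \emph{solution} is a state with $P(U)=0$. It is \emph{regular} if $\varepsilon<1$, or if $\varepsilon=1$ and $\inf\mathfrak h(\sigma)>0$.

\subsubsection{Compatible data}

An \emph{approximate solution} is a state $U^a$ such that $P(U^a)$ is flat. We call $(U_0,\pp)$ \emph{compatible} if $U_0$ is the initial value of an approximate solution. These are the usual compatibility conditions of all orders, and they are necessary for a smooth solution to exist. The data $(\eta_0-\eta_*,u_0,\sigma_0)$ carry the topology of $H^\infty(\Omega)$.

\begin{lemma}\label{ljet}
The time derivatives at $t=0$ of an approximate solution are determined by $(U_0,\pp)$, and they depend continuously on it. If compatible pairs $(U_0^m,\pp^m)$ converge to the pair of an approximate solution $U^a$, then for large $m$ they have approximate solutions that converge to $U^a$ in $U_*+X_T$.
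\end{lemma}

\begin{proof}
All quantities are taken at $t=0$. Suppose that $\partial_t^i\eta$ is known for $i\le j+1$, $\partial_t^i\sigma$ for $i\le j$, and $\partial_t^iq$ for $i<j$. Then:
\begin{itemize}
\item $\partial_t^jP_3=0$ gives $\partial_t^{j+1}\sigma$;
\item $\partial_t^jP_1=0$ gives $\Rey\,\partial_t^{j+2}\eta+\nabla\partial_t^jq$;
\item $\partial_t^{j+1}P_2=0$ gives $\dv\partial_t^{j+2}\eta$;
\item the normal component of $\partial_t^jP_4=0$ gives $\partial_t^jq$ on $S_F$.
\end{itemize}
Since $\partial_t^{j+2}\eta=0$ on $S_B$, the function $\partial_t^jq$ solves a Poisson equation with Dirichlet data on $S_F$ and Neumann data on $S_B$. This problem is uniquely solvable in $H^\infty$, continuously in its data and coefficients. The first claim follows by induction.

By Borel's lemma, the map sending an element of $X_T$ supported in $t\le1$ to its Taylor series at $t=0$ is onto the series whose first component vanishes on $S_B$. It is therefore an open map of Fr\'echet spaces, and sequences tending to zero lift to sequences tending to zero. This proves the second claim.
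\end{proof}

\subsubsection{Main results and sketch of the proof}

\begin{theorem}\label{thloc}
Let $d\ge2$ and $\Sigma=\mathbb R^{d-1}$ or $\mathbb T^{d-1}$.
\begin{itemize}
\item[(i)] Let $(U_0,\pp)$ be compatible, with $\varepsilon\in[0,1]$. If $\varepsilon=1$, assume that $\inf\mathfrak h(\sigma_0)>0$. Then there is a regular solution with data $U_0$ on some interval $[0,T]$.
\item[(ii)] Let $U$ be a regular solution on $[0,T]$, $T<\infty$. It is the only solution with its data. Every compatible pair close enough to that of $U$ has a regular solution on the same interval. This solution depends continuously in $U_*+X_T$ on the data and the parameters, including at $\varepsilon=1$.
\item[(iii)] Let $U$ be a regular solution on $[0,T]$, $T<\infty$, with $\varepsilon=1$. For all $\varepsilon$ close to $1$, the other parameters being unchanged, there is a solution $U^\varepsilon$ on $[0,T]$ such that
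\[
\|U^\varepsilon-U\|_k\le C_k(1-\varepsilon)\qquad\text{for every }k.
\]
\end{itemize}
\end{theorem}

The data of $U^\varepsilon$ depend on $\varepsilon$, as the compatibility conditions do. Part (iii) shows that the families of data to which (ii) applies as $\varepsilon\to1$ always exist. No boundary layer forms, either at the surface or at the bottom.

\begin{theorem}\label{thglob}
Let $d\ge2$ and $\Sigma=\mathbb T^{d-1}$. Fix $b$, $R$ and all the parameters except $\varepsilon$, with $g_0\ge0$. There are $\delta>0$, $c_0>0$ and an integer $k_0$ with the following property. For every $\varepsilon\in[0,1]$ and all compatible data such that
\[
\int_\Omega\det\nabla_X\eta_0\,dX=|\Omega_*|,\qquad|\eta_0-\eta_*|_{k_0}+|u_0|_{k_0}+|\sigma_0|_{k_0}\le c_0,
\]
there is a unique global solution $U\in U_*+X_\infty$. It depends continuously on $(U_0,\varepsilon)$. In particular, the velocity, the pressure, the extra stress and the height of the surface are $O(e^{-\delta t})$ in every Sobolev norm.
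\end{theorem}

The proof rests on three facts.

First, the linearized equations have a symmetric principal part for every $a$, although the stress is not a function of $F$. The history of the deformation enters only at lower order.

Second, the corresponding quadratic form is coercive when $\mathfrak h>0$. Surface tension controls the normal displacement. The boundary condition makes $n$ an eigenvector of $\sigma$, so that a tangential displacement can be reflected across the surface.

Third, short capillary waves are damped at a rate bounded below even when $\nu=0$, because they radiate shear waves into the fluid.

Several tools come from earlier work. The Piola transform, which fixes the space of divergence-free fields, was used by Beale \cite{B84}. Lindblad \cite{Li} combined it with the Nash--Moser theorem for the Euler equations. In the neo-Hookean case, Gu and Lei \cite{GL} used surface tension to absorb the elastic boundary term, and elasticity to recover normal derivatives uniformly in the viscosity. The symmetry of the tangent moduli is familiar from the theory of objective stress rates.

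\section{Inversion of the linearized operator}

Coercive states are defined by \eqref{coer} below. Throughout, $r$ is an integer independent of $k$, which may increase from one line to the next.

\begin{theorem}\label{thlin}
Let $(U^\circ,\pp^\circ)$ be coercive on $[0,T]$, where either $T<\infty$, or $T=\infty$ and $U^\circ=U_*$. There are a neighbourhood of $(U^\circ,\pp^\circ)$ and a number $\gamma_0>0$ with the following property. For $(U,\pp)$ in this neighbourhood, $\gamma\ge\gamma_0$ and flat $f\in H^\infty_\gamma$, the equation $DP(U)V=f$ has a flat solution $V\in H_\gamma^\infty$ with $w=0$ on $S_B$. For all $k$,
\begin{equation}\label{tame}
\|V\|_{k,\gamma}\le C_{k,\gamma}\big(\|f\|_{k+r,\gamma}+\|U-U_*\|_{k+r}\|f\|_{r,\gamma}\big).
\end{equation}
The solution is unique on every subinterval $[0,T']$.
\end{theorem}

Two points matter later: the constants are uniform down to $\nu=0$, and $\gamma_0$ does not depend on $k$.

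\subsection{A reduced problem}

Write $V=(w,\dot q,\dot\sigma)$, and let a dot denote the variation in the direction $V$. Put
\[
M=F/J,\qquad w=MW,\qquad L=\nabla w.
\]
By Piola's identity, $\dot J=J\dv w=\dv_XW$. The second equation is thus $\partial_t\dv_XW=f_2$. Let
\[
\mathcal Bg=e_d\int_{-1}^{X_d}g,\qquad\text{so that }\dv_X\mathcal Bg=g.
\]
After subtracting $(M\mathcal B\int_0^tf_2,0,0)$ from $V$, we may assume that $\dv_XW=0$. The new right-hand side satisfies a bound of the form \eqref{tame}.

We now have
\begin{gather*}
(\cof F)^{\displaystyle\cdot}=-L^T\cof F,\qquad\dot K=\nabla w_t-KL=L_t+LK-KL,\\
\dot\Pi=-\alpha\Delta_\Gamma(w\cdot n)+\mathsf z\cdot w\quad\text{on }S_F.
\end{gather*}
The last identity is the formula for the variation of the mean curvature. In it, $\mathsf z=\alpha\nabla_\Gamma\kappa-\alpha|\nabla_\Gamma n|^2n+g_0e_d$, which we extend independently of $X_d$. Introduce the unknowns
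\[
\rho=\dot\sigma-\mathcal C(\sigma)L,\qquad\pi=\dot q-\mathsf z\cdot w.
\]
The term $\mathcal C(\sigma)L_t$ cancels in the third equation, which becomes
\begin{equation}\label{rho}
\rho_t=\mathcal L(\rho,W,\nabla_XW)+f_3,
\end{equation}
with $\mathcal L$ a pointwise linear map.

The variation of $\mathsf T\cof F$ is $(\dot{\mathsf T}-\mathsf TL^T)\cof F$. Since $\dv w=0$, we have $\dv(\Pi L^T)=L^T\nabla\Pi$. Hence the first and fourth equations are
\begin{equation}\label{strong}
\begin{aligned}
\Rey\,w_{tt}-\dv S+\nabla\pi&=L^T\nabla\Pi-\nabla(\mathsf z\cdot w)+f_1/J&&\text{in }\Omega,\\
(S-\pi I)n-\alpha\Delta_\Gamma(w\cdot n)\,n&=f_4/|(\cof F)e_d|&&\text{on }S_F,
\end{aligned}
\end{equation}
where $S=\dot{\mathsf T}+\dot qI-(\mathsf T+\Pi I)L^T$. Explicitly,
\begin{align*}
S&=\mathbb AL+\rho+2\nu D[w_t]-\nu\big(KL+L^TK^T+(K+K^T)L^T\big),\\
\mathbb AL&=\tfrac{a+1}2L\sigma+\tfrac{a-1}2(\sigma L+L^T\sigma+\sigma L^T)+GL+(G+q-\Pi)L^T.
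\end{align*}
Each of the maps $L\mapsto L\sigma$, $\sigma L$, $L^T\sigma+\sigma L^T$, $L^T$ is symmetric for the scalar product of matrices. So $\mathbb A$ is symmetric. For orthonormal vectors $e,\xi$,
\begin{equation}\label{LH}
\mathbb A(e\otimes\xi):(e\otimes\xi)=G+\tfrac{1+a}2\xi\cdot\sigma\xi-\tfrac{1-a}2e\cdot\sigma e\ge\mathfrak h(\sigma).
\end{equation}

Define
\[
\mathcal W=\{\Phi\in H^1(\Omega):\Phi|_{S_B}=0,\ \Phi_d|_{S_F}\in H^1(S_F)\},\qquad\cV=\{\Phi\in\mathcal W:\dv_X\Phi=0\}.
\]
These Hilbert spaces depend neither on $t$ nor on $U$. If $\phi=M\Phi$, then $\phi\cdot n\,dS=\Phi_d\,dX'$ on $S_F$. For a constant $\Lambda>0$, set
\begin{align*}
\mathsf m(W,\Phi)&=\Rey\int w\cdot\phi\,dx,\qquad\mathsf k(\rho,\Phi)=\int\rho:\nabla\phi\,dx,\\
\mathsf c(W,\Phi)&=\int\big(2D[w]:D[\phi]+\Lambda w\cdot\phi\big)dx,\\
\mathsf b(W,\Phi)&=\int\big((\mathbb A+\Lambda\nu)\nabla w:\nabla\phi+\Lambda w\cdot\phi\big)dx+\alpha\int_{S_F}\nabla_\Gamma(w\cdot n)\cdot\nabla_\Gamma(\phi\cdot n)\,dS.
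\end{align*}
The forms $\mathsf m$, $\mathsf c$ and $\mathsf b$ are symmetric. Testing \eqref{strong} with $\phi$ gives, for $\Phi\in\mathcal W$,
\begin{multline}\label{weak}
\mathsf m(W_{tt},\Phi)+\nu\mathsf c(W_t,\Phi)+\mathsf b(W,\Phi)+\mathsf k(\rho,\Phi)+\nu\mathsf e(W,\Phi)+\mathsf l(W,W_t;\Phi)\\
=\int_\Omega(\pi\dv_X\Phi+f_1\cdot\Phi)\,dX+\int_{S_F}f_4\cdot\Phi\,dX'.
\end{multline}
Here $M^Tf_1$ and $M^Tf_4$ have been renamed $f_1$ and $f_4$. The forms $\mathsf e$ and $\mathsf l$ are integrals over $\Omega$. The integrand of $\mathsf e$ is bilinear in $(W,\nabla_XW)$ and $(\Phi,\nabla_X\Phi)$. That of $\mathsf l$ is bilinear in $(W,\nabla_XW,W_t)$ and $\Phi$. They collect the remaining terms and compensate those containing $\Lambda$.

Let $\cA$ be the list of all the coefficients of \eqref{rho} and \eqref{weak} in the variables $(t,X)$. They are smooth functions of finitely many derivatives of $U$ and of their traces. On a small neighbourhood of $(U^\circ,\pp^\circ)$, the Sobolev and Moser inequalities give
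\begin{equation}\label{coef}
\begin{gathered}
\|\cA\|_{C^1}\le C,\qquad\|\cA\|_{C^k}\le C_k(1+\|U-U_*\|_{k+r}),\\
\int_0^T\varpi\,dt\le C,\qquad\text{where }\varpi(t)=\|\partial_t\cA(t)\|_{L^\infty}.
\end{gathered}
\end{equation}
When $T=\infty$, the last bound holds because $U_t$ decays exponentially.

\subsection{Coercivity}

We call $(U,\pp)$ \emph{coercive} on a set of times if there are $\Lambda,c>0$ such that, at those times,
\begin{equation}\label{coer}
\mathsf b(W,W)\ge c\|W\|_\cV^2,\qquad\mathsf c(W,W)\ge c|W|_1^2,\qquad\mathbb A(e\otimes\xi):(e\otimes\xi)+\Lambda\nu\ge c,
\end{equation}
for all $W\in\cV$ and all orthonormal $e,\xi$. These inequalities survive an increase of $\Lambda$. With a smaller $c$, they also survive perturbations of the parameters and coefficients that are small in $L^\infty$.

\begin{lemma}\label{lcoer}
A state is coercive at time $t$ if $\varepsilon<1$. It is also coercive at time $t$ if $\varepsilon=1$ and, at that time, $P_4(U)=0$ and $\inf\mathfrak h(\sigma)>0$.
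\end{lemma}

\begin{proof}
The bound for $\mathsf c$ is Korn's inequality. If $\nu>0$, the other two bounds hold for $\Lambda$ large.

Let $\nu=0$. The third bound is \eqref{LH}. Put $Q(L)=\mathbb AL:L+\Lambda_1(\tr L)^2$. Let $|\xi|=1$ and $e=e_\perp+\theta\xi$, with $e_\perp\cdot\xi=0$. Then
\[
Q(e\otimes\xi)\ge\mathfrak h(\sigma)|e_\perp|^2-C|\theta||e_\perp|+(\Lambda_1-C)\theta^2\ge c|e|^2
\]
for $\Lambda_1$ large. Freeze the coefficients of $Q$ at a point. By Plancherel's theorem,
\begin{equation}\label{frozen}
\int Q(\nabla w)\ge c\int|\nabla w|^2
\end{equation}
for all $w\in H^1(\mathbb R^d)$. Extending by zero, we get the same inequality in a half-space when $w$ vanishes on the boundary.

Now freeze at a point of $S_F$. The condition $P_4=0$ says that $\sigma n$ is parallel to $n$. The reflection $O=I-2n\otimes n$ therefore commutes with $\sigma$, and $Q(OLO)=Q(L)$. Let $w$ be an $H^1$ field on $\{x\cdot n<0\}$ with $w\cdot n=0$ on the boundary. The formula $w(Ox)=Ow(x)$ extends it to $H^1(\mathbb R^d)$ and doubles both sides of \eqref{frozen}. So \eqref{frozen} holds in the half-space for such fields.

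When $F$ is frozen, $w\cdot n=0$ is the condition $W_d=0$. A fine uniform partition of unity $\sum\chi_j^2=1$ thus gives G\aa rding's inequality
\[
\int Q(\nabla w)\,dx\ge c|W|_1^2-C|W|_0^2
\]
for all $W\in H^1(\Omega)$ with $W|_{S_B}=0$ and $W_d|_{S_F}=0$. No condition on the divergence is needed here.

Let $W\in\cV$. Apply this inequality to $W$ minus an $H^1$ extension of $W_de_d|_{S_F}$ that vanishes on $S_B$. Since $\tr\nabla w=0$, we obtain
\[
\int\mathbb A\nabla w:\nabla w\,dx\ge c|W|_1^2-C|W|_0^2-C\|W_d\|_{H^{1/2}(S_F)}^2.
\]
The surface term of $\mathsf b$ is at least $c\|W_d\|^2_{H^1(S_F)}-C\|W_d\|^2_{L^2(S_F)}$. Finally,
\[
\|W_d\|_{H^{1/2}(S_F)}^2\le C\|W_d\|_{H^1(S_F)}|W|_1^{1/2}|W|_0^{1/2}\le C\|W\|_\cV^{3/2}|W|_0^{1/2}.
\]
Young's inequality gives the first bound of \eqref{coer} for $\Lambda$ large.
\end{proof}

By compactness, a regular solution is coercive on $[0,T]$ when $T<\infty$. The rest state is coercive on $[0,\infty)$ for every $\varepsilon\in[0,1]$.

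\subsection{Tangential estimates}

Let $\cV_N$ consist of the $W\in\cV$ that are polynomials of degree at most $N$ in $X_d$ and have horizontal frequencies $|\xi|\le N$. This space is closed and invariant under $\partial_{X'}$, and all Sobolev norms are equivalent on it.

The union of the $\cV_N$ is dense in $\cV$. Indeed, truncate the frequencies of $W$, approximate its horizontal part $W'$ by polynomials vanishing at $X_d=-1$, and recover $W_d=-\int_{-1}^{X_d}\dv_{X'}W'$.

We solve \eqref{rho} and \eqref{weak} with $W,\Phi\in\cV_N$ and zero initial data. The pressure drops out. This is a linear ordinary differential equation in a Hilbert space, and its solution is smooth and flat.

\medskip\noindent\emph{The basic inequality.} Suppose that the right-hand side of \eqref{weak} is $\cF_0+\cF_1+\nu\cF_2$, and that the source in \eqref{rho} is $\cF_3$. We measure $\cF_0$ and $\cF_3$ in $L^2$, $\cF_1$ in $\cV'$, and $\cF_2$ in $(H^1)'$. For $C$ large, the quantity
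\[
H=\tfrac12\mathsf m(W_t,W_t)+\tfrac12\mathsf b(W,W)+\mathsf k(\rho,W)+C|\rho|_0^2
\]
is equivalent to $E=|W_t|_0^2+\|W\|_\cV^2+|\rho|_0^2$. Take $\Phi=W_t$. Using the symmetry of $\mathsf m$ and $\mathsf b$, and \eqref{rho} for $\rho_t$, we find
\begin{multline*}
\frac d{dt}\big(H-\cF_1(W)\big)+c\nu|W_t|_1^2\le CE+C\big(\|\cF_0\|+\|\partial_t\cF_1\|+\|\cF_3\|\big)E^{1/2}\\
+C\nu\big(E^{1/2}+\|\cF_2\|\big)|W_t|_1.
\end{multline*}
The last term is absorbed uniformly in $\nu\in[0,1]$. Hence
\begin{equation}\label{energy}
E(t)\le C_0\|\cF_1(t)\|^2+C_0\int_0^t\Big(E+\big(\|\cF_0\|+\|\partial_t\cF_1\|+\|\cF_3\|\big)E^{1/2}+\|\cF_2\|^2\Big).
\end{equation}
This computation applies to any smooth flat solution of the exact problem, and proves the uniqueness in Theorem \ref{thlin}.

\medskip\noindent\emph{Higher derivatives.} Put $A_j=\|\cA\|_{C^{j+1}}$ and $\Theta_k=\|f\|_{k+1,\gamma}+A_k\|f\|_{1,\gamma}$. Since $A_0\le C$, the interpolation inequalities give
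\begin{equation}\label{interp}
A_j\Theta_{k-j}\le C_k\Theta_k\qquad(0\le j\le k).
\end{equation}
Let $Z^\beta=\partial_t^{\beta_0}\partial_{X'}^{\beta'}$, and let $e_0$ be the multi-index of $\partial_t$. Let $E_\beta$ be the energy of $(Z^\beta W,Z^\beta\rho)$. We claim that for $\gamma>C_0$
\begin{equation}\label{tang}
\int_0^Te^{-2\gamma t}E_\beta\,dt\le C_{\beta,\gamma}\Theta_{|\beta|}^2.
\end{equation}
We argue by induction on $|\beta|$ and, for fixed $|\beta|$, on $|\beta'|$.

Since $\cV_N$ is invariant under $\partial_{X'}$, we may apply $Z^\beta$ to the equations. We sort the sources and commutators as follows:
\begin{itemize}
\item $\cF_0$ contains $Z^\beta f_1$ and the commutators from $\mathsf m$ and $\mathsf l$;
\item $\cF_1$ contains $Z^\beta f_4$ and those from $\mathsf b$ and $\mathsf k$;
\item $\cF_2$ contains those from $\mathsf c$ and $\mathsf e$;
\item $\cF_3$ contains $Z^\beta f_3$ and those from $\mathcal L$.
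\end{itemize}
Consider a commutator in which $Z^\iota$, $0<\iota\le\beta$, falls on the coefficients. Its contribution to $\|\cF_1\|$ is at most $CA_{|\iota|}E_{\beta-\iota}^{1/2}$. Its contribution to $\|\cF_0\|$, $\|\partial_t\cF_1\|$, $\|\cF_2\|$ or $\|\cF_3\|$ is at most
\[
C\|Z^\iota\cA(t)\|_{L^\infty}E_{\beta-\iota+e_0}^{1/2}+CA_{|\iota|}E_{\beta-\iota}^{1/2}.
\]
The index $\beta-\iota+e_0$ precedes $\beta$ in the induction unless $\iota=e_0$. In that case the first term is $C\varpi E_\beta^{1/2}$. Thus \eqref{energy} gives
\[
E_\beta(t)\le\Xi(t)^2+\int_0^t\big((2C_0+C_\beta\varpi)E_\beta+\Xi^2\big),
\]
where $\Xi$ involves only $f$ and earlier energies. By the induction hypothesis and \eqref{interp}, $\int_0^Te^{-2\gamma t}\Xi^2\le C\Theta_{|\beta|}^2$. As $\varpi$ is bounded and integrable, Gronwall's lemma yields
\[
E_\beta(t)\le\Xi(t)^2+C'_\beta\int_0^te^{2C_0(t-t')}\Xi(t')^2\,dt'.
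\]
This proves \eqref{tang}, with a condition on $\gamma$ that does not depend on $\beta$.

We now let $N\to\infty$. A weak limit $(W,\rho)$ is flat and satisfies \eqref{rho}, \eqref{tang}, and \eqref{weak} for all $\Phi\in\cV$.

\subsection{The pressure and the normal derivatives}

Let $\mathcal R(\Phi)$ be the left-hand side of \eqref{weak} minus the terms containing $f$. This functional on $\mathcal W$ vanishes on $\cV$. Define $\pi$ by $\langle\pi,g\rangle=\mathcal R(\mathcal Bg)$. For smooth $\Phi\in\mathcal W$ we have $\Phi-\mathcal B\dv_X\Phi\in\cV$, so \eqref{weak} holds.

The operator $\mathcal B$ commutes with $Z^\beta$, and $\|\mathcal Bg\|_{\mathcal W}\le C(|g|_0+|\nabla_{X'}g|_0)$. By \eqref{tang} and \eqref{interp}, $Z^\beta\pi$ is bounded by $C\Theta_{|\beta|+1}$ in the weighted space $L^2_{t,X_d}H^{-1}_{X'}$. One more horizontal derivative gives $\|Z^\beta\pi\|_{0,\gamma}\le C\Theta_{|\beta|+2}$.

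Set
\[
Y=(W,W_t,\nabla_XW,\nu\nabla_XW_t,\rho),\qquad Y^\flat=(W,W_t,\nabla_{X'}W,\nu\nabla_{X'}W_t),\qquad y=\partial_{X_d}W'.
\]
Since $\partial_{X_d}W_d=-\dv_{X'}W'$, the vector $Y$ is determined by $Y^\flat$, $y$, $\nu y_t$ and $\rho$. We prove that, for every derivative $\partial^\beta$ in $(t,X)$,
\begin{equation}\label{full}
\|\partial^\beta(Y,\pi)\|_{0,\gamma}\le C\Theta_{|\beta|+2}.
\end{equation}
This is known when $\beta_d=0$. We use induction on $|\beta|$ and then on $\beta_d\ge1$. By \eqref{interp}, every term in which a derivative falls on a coefficient is bounded by the right-hand side.

Each component of $\partial_{X_d}Y^\flat$ is a component of $Y$ or a tangential derivative of one. So $\partial^\beta Y^\flat$ is bounded by induction.

In the sense of distributions, \eqref{weak} reads
\[
\dv_X(\mathsf S-\pi I)=\mathsf F,
\]
where $\mathsf S$ is linear in $Y$, and $\mathsf F$ is linear in $(Y,W_{tt},f_1)$. This expresses $\partial_{X_d}(\mathsf Se_d-\pi e_d)$ through $f_1$, $(Y,\pi)$ and tangential derivatives of $(Y,\pi)$. So $\partial^\beta(\mathsf Se_d-\pi e_d)$ is also bounded by induction.

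The horizontal part of $\mathsf Se_d$, together with \eqref{rho}, gives a system
\begin{equation}\label{ode}
\nu B_1y_t+B_0y+\nu B_2y+B_3\rho=h_1,\qquad\rho_t=B_4\rho+B_5y+h_2.
\end{equation}
Here $h_1$ and $h_2$ are linear in $(\mathsf Se_d)'$, $Y^\flat$ and $f_3$, so $\partial^\beta h_1$ and $\partial^\beta h_2$ are already bounded. The matrices $B_0$ and $B_1$ are symmetric. With $L_y=M(y,0)\otimes F^{-T}e_d$, they are given by
\[
B_0y\cdot y=J(\mathbb A+\Lambda\nu)L_y:L_y,\qquad B_1y\cdot y=\tfrac12J|L_y+L_y^T|^2.
\]
The matrix $L_y$ has rank one and trace zero. By \eqref{coer}, $B_0$ and $B_1$ are uniformly positive definite.

Multiply the two equations of \eqref{ode} by $e^{-2\gamma t}y$ and $e^{-2\gamma t}\rho$, and integrate. In the norm $\|\cdot\|_{0,\gamma}$ we get
\[
(c+c\nu\gamma-C\nu)\|y\|\le C\|\rho\|+\|h_1\|,\qquad(\gamma-C)\|\rho\|\le C\|y\|+\|h_2\|.
\]
For $\gamma\ge\gamma_0$ large, and uniformly in $\nu\in[0,1]$, it follows that
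\[
\|(y,\nu y_t,\rho)\|_{0,\gamma}\le C\|(h_1,h_2)\|_{0,\gamma}.
\]
We apply this estimate to $\partial^\beta$ of \eqref{ode}. The last derivative in $X_d$ is taken by difference quotients, which is legitimate because \eqref{ode} contains no space derivative. The commutators involve only lower derivatives of $(y,\nu y_t,\rho)$, so $\gamma_0$ does not depend on $\beta$. This bounds $\partial^\beta Y$. The vertical component of $\mathsf Se_d-\pi e_d$ then bounds $\partial^\beta\pi$, and \eqref{full} is proved.

The solution is therefore smooth and flat, and \eqref{weak} implies \eqref{strong}. Returning to $(w,\dot q,\dot\sigma)$ and using \eqref{coef}, we obtain \eqref{tame}. This proves Theorem \ref{thlin}.\qed

\section{The linearized problem in large time}

In this section $\Sigma=\mathbb T^{d-1}$, $g_0\ge0$, and only $\varepsilon$ varies. Our goal is the following result.

\begin{theorem}\label{thinf}
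For $U$ near $U_*$ in $U_*+X_\infty$ and $\varepsilon\in[0,1]$, the operator $DP(U)$ is a bijection from $X_\infty^*$ onto $Y_\infty^*$. Its inverse satisfies, for all $k$,
\[
\|V\|_k\le C_k\big(\|f\|_{k+r}+\|U-U_*\|_{k+r}\|f\|_r\big).
\]
\end{theorem}

\subsection{A resolvent estimate}

Write $\lambda=1/\We$, $s=\Re s+i\omega$, $\js=1+|s|$, and
\[
\mu(s)=\nu+\frac G{s+\lambda}=\frac{\lambda+\nu s}{\lambda+s}.
\]
For $\Re s\ge-\lambda/2$, uniformly in $\varepsilon\in[0,1]$,
\begin{equation}\label{mu}
c\js^{-1}\le|\mu|\le C,\qquad|s\mu|\le C(1+\nu|s|),\qquad\Re\mu\ge c(\nu+\js^{-2}).
\end{equation}
Let $\cV_*$ be the complex analogue of $\cV$ on $\Omega_*$. Let $H^1_\#$ be the space of functions in $H^1(\Sigma)$ with mean zero, with the scalar product
\[
[h,h']=\int_\Sigma(\alpha\nabla h\cdot\nabla\bar h'+g_0h\bar h'),\qquad[h]^2=[h,h].
\]
Given a continuous antilinear functional $\cF$ on $\cV_*$, we seek $(v,h)\in\cV_*\times H^1_\#$ such that
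\begin{equation}\label{res}
\Rey\,s(v,\phi)+2\mu(D[v],D[\phi])+[h,\phi_d]=\cF(\phi)\quad\forall\phi\in\cV_*,\qquad sh=v_d|_{x_d=0}.
\end{equation}

\begin{lemma}\label{lres}
There are $\delta\in(0,\lambda/2)$, $C$ and $N$, independent of $\varepsilon\in[0,1]$, such that \eqref{res} is uniquely solvable for $\Re s\ge-\delta$. The solution is holomorphic in $s$, and
\[
|v|_1+[h]\le C\js^N\|\cF\|.
\]
\end{lemma}

\begin{proof}
We first prove the estimate. Put $\mathcal D=\Re\mu\,|D[v]|_0^2$. By Korn's inequality and \eqref{mu}, $\mathcal D\ge c(\nu+\js^{-2})|v|_1^2$. Let $\mathcal E$ denote any quantity bounded by $C\js^N\|\cF\|(\|\cF\|+|v|_1+[h])$ for some $N$. Taking $\phi=v$ and separating real and imaginary parts gives
\begin{align}
\Re s\,\big(\Rey|v|_0^2+[h]^2\big)+2\mathcal D&=\mathcal E,\label{re}\\
\omega\big(\Rey|v|_0^2-2G|s+\lambda|^{-2}|D[v]|_0^2-[h]^2\big)&=\mathcal E.\label{im}
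\end{align}
For $\Re s\ge\lambda/2$ the estimate follows from \eqref{re}. For $|\Re s|\le\lambda/2$ we shall show that
\begin{equation}\label{obs}
|v|_0^2+[h]^2\le C\mathcal D+\mathcal E.
\end{equation}
If $\delta$ is small and $\Re s\ge-\delta$, then \eqref{re} and \eqref{obs} give $\mathcal D\le\mathcal E$. Hence $|v|_1^2+[h]^2\le\mathcal E$, which is the estimate.

Suppose $|\omega|\le1$. Then $\mathcal D\ge c|v|_1^2$. Test \eqref{res} with a field $\phi$ such that $\phi_d=h$ on the surface and $\|\phi\|_{\cV_*}\le C[h]$. This gives $[h]\le C(|v|_1+\|\cF\|)$, and \eqref{obs} follows.

Suppose $|\omega|\ge1$, and put $m=1+\nu\omega^2$. By \eqref{im}, it is enough to bound $[h]^2$ in \eqref{obs}. Since $h=v_d/s$, it is enough to prove
\begin{equation}\label{obs2}
\|v_d\|_{H^1(\Sigma)}^2\le Cm|v|_1^2+\mathcal E.
\end{equation}
We work in the strip $\sup b<x_d<0$, one Fourier mode $\xi\ne0$ at a time. Let $k=|\xi|\ge1$. Let $\varphi(x_d)$ be the Fourier coefficient of $v_d$, and let $N_\xi$ be the $H^1$ norm of this mode of $v$ in the strip. Let $\|\cF_\xi\|$ be the norm of $\cF$ on test fields of this mode supported in the strip. By orthogonality, \eqref{obs2} follows from
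\begin{equation}\label{mode}
k|\varphi(0)|\le Cm^{1/2}N_\xi+C\js^N\|\cF_\xi\|.
\end{equation}
We use the divergence-free test fields given by $\bar\phi=e^{-i\xi\cdot x'}(-i\xi\psi'/k^2,\psi)$, where $\psi=\psi(x_d)$. Fix a cut-off function $\chi$ supported in $(\sup b,0]$ and equal to $1$ near $0$. The large constant $K_0$ is chosen in the third case below.

\smallskip\emph{Case $k\le m$.} The trace inequality gives $|\varphi(0)|^2\le Ck^{-1}N_\xi^2$, which implies \eqref{mode}.

\smallskip\emph{Case $k>m$ and $|\omega|\le K_0k$.} Take $\psi=\chi(kx_d)$. Then $|\phi|_0\le Ck^{-1/2}$, $|\phi|_1\le Ck^{1/2}$ and $\|\phi\|_{\cV_*}\le Ck$. The $L^2$ norm of the mode of $v$ is at most $N_\xi/k$. Multiplying \eqref{res} by $s/k$, we obtain
\[
\alpha k|\varphi(0)|\le C\big(\omega^2k^{-5/2}+(1+\nu|\omega|)k^{-1/2}\big)N_\xi+C|s|\,\|\cF_\xi\|.
\]
The coefficient of $N_\xi$ is bounded, because $\omega^2\le K_0^2k^2$ and $\nu\omega^2<k$.

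\smallskip\emph{Case $k>m$ and $|\omega|>K_0k$.} Now $m/|\omega|=\nu|\omega|+1/|\omega|<1/K_0$, and $s\mu=\lambda(1+O(m/|\omega|))$. Define $z$ by
\[
z^2=k^2+\Rey\,s/\mu=k^2-\Rey\,\We\,\omega^2+O(m|\omega|).
\]
For $K_0$ large we have $|\Im z|\ge c|\omega|$. Hence $|\Re z|=|\Im z^2|/(2|\Im z|)\le Cm$. Take
\[
\psi=\chi(mx_d)\,\frac{\sinh(zx_d)}z.
\]
Then $\psi(0)=0$, $\psi'(0)=1$, $\|\psi''-z^2\psi\|_{L^2}\le Cm^{1/2}$ and $\|\phi\|_{\cV_*}\le C\js$. The surface term in \eqref{res} vanishes. Since $\dv v=0$, what remains is
\[
\frac{\Rey\,s}\mu\int(\varphi'\psi'+k^2\varphi\psi)+\int\big(4k^2\varphi'\psi'+(\varphi''+k^2\varphi)(\psi''+k^2\psi)\big)=\frac{k^2\cF(\phi)}{|\Sigma|\,\mu}.
\]
An integration by parts turns this into
\[
2k^2\varphi(0)+\int(\varphi''-k^2\varphi)(\psi''-z^2\psi)=\frac{k^2\cF(\phi)}{|\Sigma|\,\mu}.
\]
Using $\dv v=0$ again, we have $\|\varphi''-k^2\varphi\|_{L^2}\le CkN_\xi$. As $k\le|\omega|$ and $|\mu|^{-1}\le C\js$, this proves \eqref{mode}.

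\smallskip It remains to prove existence. The equations \eqref{res} define a holomorphic family of bounded operators from $\cV_*\times H^1_\#$ to $\cV_*'\times H^1_\#$. A source in the second equation can be removed by lifting it to $\cV_*$. The estimate thus shows that these operators are bounded below, locally uniformly in $s$. They are invertible for real $s>0$ by the Lax--Milgram lemma. By the method of continuity they are invertible for $\Re s\ge-\delta$, and the inverse is holomorphic.
\end{proof}

\subsection{Decay about a state of rest}

If $U\in U_*+X_\infty$ is close to $U_*$, its limit as $t\to\infty$ is $U_\infty=(\eta_\infty,0,0)$. The map $\eta_\infty$ is a diffeomorphism of $\Omega$ onto $\Omega_*$, and $P(U_\infty)=0$.

\begin{lemma}\label{ldec}
Let $\gamma\ge-\delta$ and $\gamma\ne0$. Let $V$ be flat, belong to some $H^\infty_{\gamma'}$, and satisfy $w=0$ on $S_B$. Suppose that $f=DP(U_\infty)V$ belongs to $H_\gamma^\infty$. If $\gamma<0$, suppose also that $\int_0^\infty\!\int_\Omega f_2=0$. Then
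\[
\|(w_t,\dot q,\dot\sigma,w_d|_{S_F})\|_{k,\gamma}\le C_{k,\gamma}\big(\|f\|_{k+r,\gamma}+\|U-U_*\|_{k+r}\|f\|_{r,\gamma}\big).
\]
\end{lemma}

\begin{proof}
Change variables by $x=\eta_\infty(X)$ and divide $f$ by the Jacobian factors. These operations and their inverses satisfy bounds of the stated form. With $v=w_t$ and $h=w_d|_{x_d=0}$, the equations on $\Omega_*$ are
\begin{gather*}
\Rey\,v_t-\dv\dot{\mathsf T}=f_1,\qquad\dv v=f_2,\qquad\dot\sigma_t+\lambda\dot\sigma=2GD[v]+f_3,\\
\dot{\mathsf T}e_d+(g_0h-\alpha\Delta h)e_d=f_4\quad\text{and}\quad h_t=v_d\qquad\text{on }x_d=0,
\end{gather*}
where $\dot{\mathsf T}=-\dot qI+2\nu D[v]+\dot\sigma$.

The mean $h^0(t)$ of $h$ satisfies $|\Sigma|h^0_t=\int_{\Omega_*}f_2$. It belongs to $H^\infty_\gamma$: integrate from $0$ if $\gamma>0$, and from $\infty$ if $\gamma<0$. By solving a stationary Stokes problem we find $v^0$ with $\dv v^0=f_2$, $v^0=0$ on the bottom, and $v^0=h^0_te_d$ on the surface. Let $\sigma^0$ be the flat solution of the third equation with $v=v^0$. Subtracting $(v^0,\sigma^0,h^0)$, we may assume that $f_2=f_3=0$ and that $h$ has mean zero.

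Take the Laplace transform in $t$, keeping the same notation. Then $\dot\sigma=2GD[v]/(s+\lambda)$, and $(v,h)$ solves \eqref{res} for large $\Re s$, with $\cF$ given by $f_1$ and $f_4$. Lemma \ref{lres} continues $(v,h)$, and with it $\dot q$, holomorphically to $\Re s>\gamma$.

Put $n_k=|v|_{k+1}+|\mu|^{-1}|\dot q|_k$ and $n_{-1}=n_0$. Lemma \ref{lres} gives $n_0\le C\js^{N'}|f|_1$. The normal component of the boundary condition gives
\[
\|h\|_{H^{k+3/2}(\Sigma)}\le C(n_k+|s||v|_0+|f|_{k+1}).
\]
For $k=0$ this uses the $H^{-1/2}$ normal trace of $\dot{\mathsf T}$, whose divergence is in $L^2$.

The pair $(v,\dot q/\mu)$ solves the Stokes system with force $(f_1-\Rey\,sv)/\mu$. It satisfies $v=0$ on the bottom. On the surface its normal velocity is $sh$ and its tangential stress is $f_4'/\mu$. Elliptic regularity for these boundary conditions \cite{ADN,SS} gives
\[
n_{k+1}\le C\big(|\mu|^{-1}(|s||v|_k+|f|_{k+1})+|s|\,\|h\|_{H^{k+3/2}(\Sigma)}+n_k\big).
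\]
By \eqref{mu}, $n_{k+1}\le C(\js n_k+\js^2n_{k-1}+\js|f|_{k+1})$. Therefore
\[
n_k\le C_k\sum_{j\le k+1}\js^{N''+k-j}|f|_j,
\]
with $N''$ independent of $k$. The Paley--Wiener theorem now gives the estimate, with a loss of derivatives independent of $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thinf}}

By compactness of $[0,1]$, Theorem \ref{thlin} applies on one neighbourhood of $U_*$, with one $\gamma_0$, for all $\varepsilon$. It gives injectivity. That $DP(U)$ maps $X_\infty^*$ into $Y_\infty^*$ is checked in Section 5.

Let $f\in Y_\infty^*$, and choose $\gamma=(j+\frac12)\delta\ge\gamma_0$ with $j$ an integer. Theorem \ref{thlin} gives a solution $V\in H_\gamma^\infty$. Write its equation as
\[
DP(U_\infty)V=\tilde f:=f-\big(DP(U)-DP(U_\infty)\big)V.
\]
The coefficients of $DP(U)-DP(U_\infty)$ belong to $H^\infty_{-\delta}$, so $\tilde f\in H^\infty_{\gamma-\delta}$. If $\gamma-\delta>0$, Lemma \ref{ldec} and an integration in time give $V\in H^\infty_{\gamma-\delta}$. After $j$ such steps, $V\in H^\infty_{\delta/2}$ and $\tilde f\in H^\infty_{-\delta/2}$.

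Now
\[
\tilde f_2-f_2=\partial_t\big((\cof F_\infty-\cof F):\nabla_Xw\big).
\]
The function being differentiated vanishes at $t=0$ and as $t\to\infty$. So $\int_0^\infty\!\int_\Omega\tilde f_2=0$, and Lemma \ref{ldec} applies with the weight $-\delta/2$. It shows that $V$ and all its derivatives are bounded. Then $\tilde f\in H^\infty_{-\delta}$, and a last application of the lemma gives $V\in X_\infty^*$.

Each step preserves an estimate of the form \eqref{tame}, at the price of a fixed increase of $r$ and a smaller neighbourhood. The number of steps does not depend on $k$. This proves the theorem.\qed

\section{The nonlinear problem}

We use the Nash--Moser theorem in Hamilton's form \cite[Part II, Theorem 3.1.1, and Part III, Theorem 1.1.1]{Ha}. A map $\Psi$ between graded Fr\'echet spaces is \emph{tame} if it is continuous and locally satisfies $\|\Psi(x)\|_k\le C_k(1+\|x\|_{k+r})$ for all large $k$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame.

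\begin{theorem}[Nash--Moser--Hamilton]
Let $\Psi$ be a smooth tame map from an open subset of a tame Fr\'echet space into a tame Fr\'echet space. Suppose that every $D\Psi(x)$ is bijective and that $(x,y)\mapsto D\Psi(x)^{-1}y$ is tame. Then $\Psi$ is locally invertible, and its local inverses are smooth tame.
\end{theorem}

\subsection{The local inverse}

The spaces $X_T$, $X_T^*$ and $Y_T^*$ are tame. Indeed, $H^\infty(\mathbb R^2\times\Sigma)$ is tame by the Littlewood--Paley decomposition. Seeley's extension operator makes the spaces on a slab, and their flat subspaces, tame direct summands of it. The boundary and integral constraints are given by tame projections. For $X_\infty^*$, write $w$ as $\chi(t)w_\infty$ plus a flat decaying function, where $\chi$ is flat and equal to $1$ for $t\ge1$.

We put $\varepsilon=\sin^2\vartheta$, so that the parameters range over an open set. When $T=\infty$, only $\vartheta$ varies. Define
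\[
\Psi(V,U,\pp)=\big(P(U+V)-P(U),\,U,\,\pp\big),\qquad V\in X_T^*,\quad U\in U_*+X_T.
\]
For $T<\infty$, Moser's inequalities show that $\Psi$ is smooth tame, with first component in $Y_T^*$. For $T=\infty$ the same holds near $V=0$, $U=U_*$, because
\[
P(U)=\int_0^1DP\big(U_\infty+\theta(U-U_\infty)\big)(U-U_\infty)\,d\theta\in H_{-\delta}^\infty
\]
and
\begin{equation}\label{vol}
\int_0^\infty\!\!\int_\Omega P_2(U)\,dX\,dt=|\Omega_*|-\int_\Omega J|_{t=0}\,dX.
\end{equation}
Differentiating in $V$ shows in particular that $DP(U)$ maps $X_\infty^*$ into $Y_\infty^*$.

Let $(U^\circ,\pp^\circ)$ be as in Theorem \ref{thlin}. The derivative $D\Psi$ is triangular. By Theorems \ref{thlin} and \ref{thinf}, it is bijective near $(0,U^\circ,\pp^\circ)$, and its inverse satisfies tame estimates. The inverse is continuous: if $\mathsf L_1$ and $\mathsf L_2$ are two of the operators $DP(U)$, then
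\[
\mathsf L_1^{-1}f-\mathsf L_2^{-1}g=\mathsf L_1^{-1}\big(f-g+(\mathsf L_2-\mathsf L_1)\mathsf L_2^{-1}g\big).
\]
Hence there is a smooth map $\mathcal S$ with values in $X_T^*$, defined near $(0,U^\circ,\pp^\circ)$, such that
\begin{equation}\label{S}
P\big(U+\mathcal S(f,U,\pp)\big)=P(U)+f,\qquad\mathcal S(0,U,\pp)=0.
\end{equation}

\subsection{Proof of Theorem \ref{thloc}}

\emph{Existence.} Let $U^a$ be an approximate solution. By Lemma \ref{lcoer} it is coercive at $t=0$, hence on some interval $[0,T_1]$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$. Since $P(U^a)$ is flat,
\[
f^\theta=-\chi(t/\theta)P(U^a)\longrightarrow0\quad\text{in }Y_{T_1}^*\text{ as }\theta\to0.
\]
For small $\theta$, the state $U^a+\mathcal S(f^\theta,U^a,\pp)$ is a solution on $[0,\theta]$ with data $U_0$. It is regular on a possibly shorter interval. This proves (i).

\smallskip\emph{Uniqueness.} Let $U$ be a regular solution and $U+V$ another solution with the same data. Let $t_0$ be the last time up to which they agree, and suppose $t_0<T$. By Lemma \ref{ljet}, $V$ vanishes to infinite order at $t_0$. Extend $V$ by zero to negative times, and take all norms on $(-1,t_0+\theta)$, with $\theta$ small. The Sobolev, interpolation and extension constants are then independent of $\theta$.

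By Taylor's formula, $g=DP(U)V$ satisfies $\|g\|_r\le C\|V\|_{r'}^2$ for some $r'$. Extend $g$ beyond $t_0+\theta$, and apply Theorem \ref{thlin} together with its uniqueness statement. We obtain
\[
\|V\|_0\le C\|V\|_{r'}^2\le C\|V\|_0\|V\|_{2r'}.
\]
Since $\|V\|_{2r'}\to0$ as $\theta\to0$, $V$ vanishes beyond $t_0$. This is a contradiction.

\smallskip\emph{Continuity.} A regular solution $U$ is coercive on $[0,T]$. Let compatible pairs $(U_0^m,\pp^m)$ converge to the pair of $U$. Lemma \ref{ljet} gives approximate solutions $U^m\to U$. Their residuals $P(U^m)$, computed with the parameters $\pp^m$, tend to $0$ in $Y_T^*$. For large $m$, the state
\[
U^m+\mathcal S\big(-P(U^m),U^m,\pp^m\big)
\]
is a regular solution on $[0,T]$ with data $U_0^m$, and it converges to $U$. All the spaces are metrizable, so this proves (ii).

\smallskip\emph{Vanishing solvent viscosity.} Let $U$ be regular with $\varepsilon=1$. Extend it to a coercive state on $[-\theta,T]$, for some small $\theta>0$, and take $-\theta$ as the initial time. The operator $P=P^\varepsilon$ is affine in $\varepsilon$, so $P^\varepsilon(U)=P^1(U)+(1-\varepsilon)f^\sharp$ for a fixed $f^\sharp$. Let $\chi$ vanish near $-\theta$ and equal $1$ on $[0,T]$. For $\varepsilon$ near $1$, put
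\[
U^\varepsilon=U+\mathcal S\big(-(1-\varepsilon)\chi f^\sharp,U,\pp\big).
\]
By \eqref{S}, $P^\varepsilon(U^\varepsilon)=P^1(U)=0$ on $[0,T]$. Since $\mathcal S$ is $C^1$ and vanishes at $f=0$, we have $\|U^\varepsilon-U\|_k\le C_k(1-\varepsilon)$. This proves (iii).\qed

\subsection{Proof of Theorem \ref{thglob}}

Take $T=\infty$ and $U^\circ=U_*$. Let $U^a\in U_*+X_\infty$ be an approximate solution whose initial volume is $|\Omega_*|$. By \eqref{vol}, $P(U^a)\in Y_\infty^*$. Cover $[0,1]$ by finitely many parameter neighbourhoods on which \eqref{S} is available. We obtain a neighbourhood $\mathcal O$ of $U_*$, independent of $\varepsilon$, such that for $U^a\in\mathcal O$ the state
\[
U=U^a+\mathcal S\big(-P(U^a),U^a,\pp\big)
\]
is a regular global solution with the data of $U^a$.

We claim that, for suitable $k_0$ and $c_0$, all the data in the theorem have an approximate solution in $\mathcal O$. Otherwise there is a sequence of counterexamples with $k_0=m$ and $c_0=1/m$. Along a subsequence, the data converge to rest in $H^\infty$ and the values of $\varepsilon$ converge. This contradicts Lemma \ref{ljet}, applied with $U^a=U_*$.

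Uniqueness follows from Theorem \ref{thloc}(ii). Continuity follows from Lemma \ref{ljet} and the continuity of $\mathcal S$. The decay is part of the definition of $X_\infty$.\qed

\appendix
\section{The hyperbolicity condition}

The loss of evolution when $\mathfrak h<0$ is classical for the linearized equations \cite{Ru,JS}. We check that it also defeats the nonlinear free surface problem.

\begin{proposition}
Let $d=2$, $\Sigma=\mathbb T$, $b=-1$, $R(\tau)=\tau$, $\varepsilon=1$, and let $a$ be arbitrary. Let $\sigma_0$ be a constant diagonal matrix at which
\[
\mathcal Z(\sigma)=G+\tfrac{1+a}2\sigma_{22}-\tfrac{1-a}2\sigma_{11}
\]
is negative. Let $\eta_0=\eta_*$ and $u_0=\upsilon(X_2)e_1$, with $0\ne\upsilon\in C_c^\infty(-1,0)$. These data are compatible, but there is no interval $[0,T]$ on which they have exactly one solution.
\end{proposition}

\begin{proof}
For a shear flow $u=u_1(t,X_2)e_1$, we have $q=\sigma_{22}$ and
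\begin{equation}\label{shear}
\Rey\,\partial_tu_1=\partial_2\sigma_{12},\qquad(\partial_t+1/\We)\sigma_{12}=\mathcal Z(\sigma)\,\partial_2u_1.
\end{equation}
The components $\sigma_{11}$ and $\sigma_{22}$ obey ordinary differential equations in $t$. All the formal time derivatives of $u_1$ and $\sigma_{12}$ at $t=0$ are supported in the support of $\upsilon$. So the data are compatible.

A unique solution would be invariant under horizontal translations. Since $J=1$, it would be a shear flow. For small $t$ we have $\mathcal Z(\sigma)<0$, and \eqref{shear} gives the elliptic equation with smooth coefficients
\[
\partial_2^2\sigma_{12}-\Rey\,\partial_t\big(\mathcal Z(\sigma)^{-1}(\partial_t+1/\We)\sigma_{12}\big)=0.
\]
The Cauchy data of $\sigma_{12}$ at $t=0$ vanish outside the support of $\upsilon$. By unique continuation for second order elliptic equations, $\sigma_{12}=0$ for small $t$. Then \eqref{shear} gives $\upsilon'=0$, a contradiction.
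\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{Al} G. Allain, Small-time existence for the Navier--Stokes equations with a free surface, \emph{Appl. Math. Optim.} 16 (1987).
\bibitem{B81} J. T. Beale, The initial value problem for the Navier--Stokes equations with a free surface, \emph{Comm. Pure Appl. Math.} 34 (1981).
\bibitem{B84} J. T. Beale, Large-time regularity of viscous surface waves, \emph{Arch. Ration. Mech. Anal.} 84 (1984).
\bibitem{DMS} E. Di Iorio, P. Marcati, S. Spirito, Splash singularities for a general Oldroyd model with finite Weissenberg number, \emph{Arch. Ration. Mech. Anal.} 235 (2020).
\bibitem{GL} X. Gu, Z. Lei, Local well-posedness of free-boundary incompressible elastodynamics with surface tension via vanishing viscosity limit, arXiv:2008.13354.
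\bibitem{GM} X. Gu, Y. Mei, Vanishing viscosity limits for the free boundary problem of compressible viscoelastic fluids with surface tension, \emph{Sci. China Math.} 66 (2023).
\bibitem{Ha} R. S. Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc.} 7 (1982).
\bibitem{JS} D. D. Joseph, J.-C. Saut, Change of type and loss of evolution in the flow of viscoelastic fluids, \emph{J. Non-Newtonian Fluid Mech.} 20 (1986).
\bibitem{LM} H. Le Meur, Well-posedness of the equations of a viscoelastic fluid with a free boundary, arXiv:0911.2756.
\bibitem{Li} H. Lindblad, Well-posedness for the motion of an incompressible liquid with free surface boundary, \emph{Ann. of Math.} 162 (2005).
\bibitem{Ne} M. Nesensohn, Generalized viscoelastic fluids with a free boundary without surface tension, \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{NTY} T. Nishida, Y. Teramoto, H. Yoshihara, Global in time behavior of viscous surface waves: horizontally periodic motion, \emph{J. Math. Kyoto Univ.} 44 (2004).
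\bibitem{Ru} I. M. Rutkevich, The propagation of small perturbations in a viscoelastic fluid, \emph{J. Appl. Math. Mech.} 34 (1970).
\bibitem{SS} V. A. Solonnikov, V. E. \v S\v cadilov, On a boundary value problem for a stationary system of Navier--Stokes equations, \emph{Proc. Steklov Inst. Math.} 125 (1973).
\bibitem{XZZ} Li Xu, P. Zhang, Z. Zhang, Global solvability of a free boundary three-dimensional incompressible viscoelastic fluid system with surface tension, \emph{Arch. Ration. Mech. Anal.} 208 (2013).
\bibitem{Xu} Longhui Xu, Local well-posedness of the free-boundary problem in incompressible elastodynamics with surface tension, arXiv:2411.14840.
\end{thebibliography}
\end{document}
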